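\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\I}{\mathcal I_\theta}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parskip=6pt
\parindent=0pt

\title[A short proof of pointwise weighted estimates]
{A short proof of pointwise exponentially weighted estimates for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gamba, Pavlovi\'c and Taskovi\'c showed that sufficiently regular solutions of the
non-cutoff homogeneous Boltzmann equation propagate weighted $L^\infty$ bounds
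whenever they propagate weighted $L^1$ bounds. We give a short, self-contained proof
of this theorem. It consists of touching the solution with a paraboloid and applying
the Cauchy--Schwarz inequality to the gain term. No smoothing or coercivity from the
angular singularity is used, so the same argument covers integrable kernels and
singularities of every order $\nu\in(0,2)$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the spatially homogeneous Boltzmann equation
\begin{equation}\label{eq:be}
\partial_t f=Q(f,f),\qquad f(0,\cdot)=f_0,\qquad t\ge0,\quad v\in\R^d,\quad d\ge2,
\end{equation}
with collision operator
\[
Q(f,f)(v)=\int_{\R^d}\int_{\Sp^{d-1}}(f'f'_*-ff_*)\,|u|^\gamma\,
b(\hat u\cdot\sigma)\,d\sigma\,dv_* .
\]
Here $u=v-v_*$, $\hat u=u/|u|$, and $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|u|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|u|}2\sigma .
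\]
The kernel is called \emph{cutoff} if $b$ is integrable on the sphere, and
\emph{non-cutoff} otherwise.

The question is whether pointwise decay of $f_0$ at large velocities persists
uniformly in time. With cutoff, this was answered for polynomial decay by Carleman
\cite{Ca} and Arkeryd \cite{Ar}, and for Gaussian decay by Gamba, Panferov and Villani
\cite{GPV}. Without cutoff, Gamba, Pavlovi\'c and Taskovi\'c \cite{GPT} proved that
propagation in weighted $L^1$ implies propagation in weighted $L^\infty$, for a general
class of weights of exponential type. Their proof extends the method of Silvestre
\cite{Si}, which extracts a strong negative term from the angular singularity.

In this paper we prove their theorem with the ordinary loss term as the only negative
term. At a point where $f$ is touched from above by a paraboloid, the collisions with
deviation angle $\theta$ contribute at most $O(\theta^2)$, so small angles can be
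neglected. At the other angles, the gain term is controlled by the $L^2$ norm of the
tail of $f$. The result is a single inequality, Proposition~\ref{prop}, in which no
weight appears. Combined with the entropy bound, it shows that $f$ is uniformly bounded.
Combined with the weighted $L^1$ bound, it gives the decay.

The treatment of large angles comes from the cutoff argument of Alonso, Gamba and
Taskovi\'c \cite{AGT}. Our contribution is the comparison with paraboloids, which makes
that argument work without cutoff and without a prior $L^2$ theory.
Section~\ref{sec:prev} gives a fuller account of what is borrowed.

\textbf{Organization of the paper.} Section~\ref{sec:be} fixes notation and collects
moment bounds, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:prev}
proves a change of variables and discusses earlier methods. The theorem is proved in
Section~\ref{sec:proof} and applied to specific weights in Section~\ref{sec:ex}. The
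appendix checks that the solutions considered satisfy \eqref{eq:be} pointwise.

\section{The Boltzmann equation and its moments}\label{sec:be}

\subsection{The Boltzmann equation}
Throughout, $0\le\gamma\le1$, $b\ge0$ and $\jb v=(1+|v|^2)^{1/2}$. Write
$\hat u\cdot\sigma=\cos\theta$. Since $\sigma\mapsto-\sigma$ exchanges $v'$ and $v'_*$,
the operator depends on $b$ only through
\[
\beta(\theta)=|\Sp^{d-2}|\,\big(b(\cos\theta)+b(-\cos\theta)\big)\sin^{d-2}\theta,
\qquad 0<\theta\le\pi/2 .
\]
Our assumption on the angular kernel is
\begin{equation}\label{eq:kernel}
0<\int_0^{\pi/2}\theta^\lambda\beta(\theta)\,d\theta<\infty
\qquad\text{for some }\lambda\in[0,2).
\end{equation}
The kernel in \cite{GPT} satisfies, up to two-sided constants,
\begin{equation}\label{eq:model}
b(\cos\theta)\approx
\begin{cases}
(\sin\theta)^{-(d-1)-\nu},&\cos\theta>0,\\
(\sin\theta)^{1+\gamma+\nu},&\cos\theta<0,
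\end{cases}
\end{equation}
with $\nu\in(0,1]$. For any $\nu\in(0,2)$, \eqref{eq:model} gives
$\beta\approx\theta^{-1-\nu}$, so \eqref{eq:kernel} holds with $\lambda\in(\nu,2)$.

For fixed $v$ and $\theta$, let $\I[G]$ be obtained by averaging $G(v_*,\sigma)$ over
$\{\sigma\in\Sp^{d-1}:\hat u\cdot\sigma=\cos\theta\}$ and then integrating over
$v_*\in\R^d$. Thus
\begin{equation}\label{eq:Qtheta}
Q(f,f)(v)=\int_0^{\pi/2}Q_\theta(v)\,\beta(\theta)\,d\theta,\qquad
Q_\theta(v)=\I\big[|u|^\gamma(f'f'_*-ff_*)\big].
\end{equation}
As usual, the integral in $\theta$ is taken last, which defines the principal value
when the singularity is strong.

\subsection{Weak solutions}
The datum $f_0\ge0$ has finite mass, energy and entropy, and we exclude the trivial
case $f_0=0$. As in \cite{GPT}, a \emph{weak solution} is a nonnegative distributional
solution of \eqref{eq:be} that conserves mass, momentum and energy and satisfies
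$\int f\log f\le\int f_0\log f_0$ at all times. The elementary inequalities
$\log(e+f)\le2+\log^+f$ and $f\log^-f\le|v|^2f+e^{-|v|^2}$ then give
\begin{equation}\label{eq:H}
\sup_{t\ge0}\int_{\R^d}f\log(e+f)\,dv\le H,
\end{equation}
where $H$ depends only on $f_0$ and $d$.

\subsection{Polynomial and exponential moments}
For $k\ge0$ put
\[
L_kg(v)=\int_{\R^d}g(y)\,|v-y|^k\,dy .
\]
The following bounds are standard; compare \cite[Lemma 2.1]{AGT}.

\begin{lemma}\label{lem:mom}
Let $f$ be a weak solution with $\int f(t,y)\jb y^3dy\le E$ for all $t$. There are
$c,C>0$, depending only on $f_0$, $E$ and $\gamma$, such that at all times
\[
L_kf(v)\le C\jb v^k\quad(0\le k\le3),\qquad L_\gamma f(v)\ge c\jb v^\gamma .
\]
\end{lemma}

\begin{proof}
The upper bounds follow from $|v-y|\le\jb v\jb y$. By the conservation laws,
$L_2f=L_2f_0$. This is a strictly positive quadratic polynomial with leading term
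$\|f_0\|_{L^1}|v|^2$, so $L_2f\ge c\jb v^2$. H\"older's inequality
$(L_2f)^{3-\gamma}\le(L_\gamma f)(L_3f)^{2-\gamma}$ now gives the lower bound.
\end{proof}

The next result is needed only for Corollary~\ref{cor}, not for the main theorem.

\begin{theorem}[Propagation of exponential moments, \cite{TAGP,Fo}]\label{thm:L1}
Let $0<\gamma\le1$ and let $b$ satisfy \eqref{eq:model} with $\nu\in(0,2)$. Suppose that
$0<p<4/(2+\nu)$, or that $d=3$ and $0<p\le2$. If $f$ is a weak solution and
$f_0e^{\alpha\jb v^p}\in L^1$ for some $\alpha>0$, then
$\sup_{t\ge0}\|f(t)e^{\alpha_1\jb v^p}\|_{L^1}<\infty$ for some $\alpha_1\in(0,\alpha)$.
\end{theorem}

The first case is due to Taskovi\'c, Alonso, Gamba and Pavlovi\'c \cite{TAGP}. The second
is Fournier's \cite[Theorem 1(ii)]{Fo}, after normalizing $f_0$ by translation and scaling
and moving part of the kernel from $\theta$ to $\pi-\theta$.

\section{The main result}\label{sec:main}

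Fix $p\in(0,2]$ and a family of weights $w_\alpha(v)=w(v;\alpha,p)$, $\alpha>0$, with the
following properties.
\begin{enumerate}
\item[(P1)] $w_\alpha(v)$ is positive, radial, and nondecreasing in $|v|$ and in $\alpha$.
\item[(P2)] There is $c_2>0$ such that, for all $\alpha,\alpha'>0$,
\[
w_\alpha(v)\,w_{\alpha'}(2v)\le C(\alpha,\alpha')\,w_{\alpha+c_2\alpha'}(v).
\]
\item[(P3)] If $\delta\in(0,1]$, $k\ge0$ and $\delta\alpha>\alpha'>0$, then
\[
\jb v^k\,w_{\alpha'}(v)\le C(\delta,k,\alpha,\alpha')\,w_\alpha(v)^\delta .
\]
\end{enumerate}

\begin{theorem}[Propagation of weighted $L^\infty$ bounds]\label{thm:main}
Assume $0\le\gamma\le1$, \eqref{eq:kernel} and {\rm(P1)--(P3)}. Let $f$ be a weak solution
of \eqref{eq:be}, continuous on $[0,\infty)\times\R^d$, with
$\|f_0w_{\alpha_0}\|_{L^\infty}<\infty$ for some $\alpha_0>0$. Suppose that
\begin{enumerate}
\item[(i)] $f\in L^\infty([\tau,T];\mathcal S(\R^d))$ whenever $0<\tau<T$;
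\item[(ii)] $f$ is bounded on $[0,T]\times\R^d$ for each $T$;
\item[(iii)] for each $\alpha>0$ with $f_0w_\alpha\in L^1$, there are
$\alpha_1\in(0,\alpha)$ and $C_1$ such that $\|f(t)w_{\alpha_1}\|_{L^1}\le C_1$ for all
$t\ge0$.
\end{enumerate}
Then {\rm(iii)} applies to $\alpha=\alpha_0/2$. With the resulting $\alpha_1$ and $C_1$,
there are $\alpha_2\in(0,\alpha_0)$ and constants $C',C$ such that
\begin{equation}\label{eq:main}
\|f(t)w_{\alpha_2}\|_{L^\infty}\le C'\|f(t)w_{\alpha_1}\|_{L^1}\le C
\qquad\text{for all }t\ge0 .
\end{equation}
The constants depend only on $d$, the collision kernel, the weights, $f_0$, $\alpha_0$,
$\alpha_1$ and $C_1$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{GPT}, whose hypotheses are stronger in three respects.
\begin{enumerate}
\item There $0<\gamma\le1$ and $b$ satisfies \eqref{eq:model} with $\nu\in(0,1]$.
\item The weights there satisfy (P1)--(P3), a counterpart of (P3) for
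$\delta\alpha<\alpha'$, and a bound (P4) on $\nabla(1/w)$.
\item In place of (ii), the norm $\|f(t)w_{\alpha_0}\|_{L^\infty}$ is assumed to be finite,
attained, and continuous in $t$. This implies (ii), because
$w_{\alpha_0}\ge w_{\alpha_0}(0)>0$.
\end{enumerate}
Like that theorem, ours is an a priori estimate. We do not construct solutions
satisfying (i) and (ii).
\end{remark}

Let $\mathcal E_a(x)=\sum_{n\ge0}x^n/\Gamma(an+1)$ denote the Mittag-Leffler function.

\begin{corollary}[Exponential and Mittag-Leffler weights]\label{cor}
Let $\gamma$, $b$ and $p$ be as in Theorem~\ref{thm:L1}, and let $w_\alpha(v)$ be
$e^{\alpha\jb v^p}$ or $\mathcal E_{2/p}(\alpha^{2/p}\jb v^2)$. If $f$ is a continuous weak
solution satisfying {\rm(i)} and {\rm(ii)}, and $f_0\le C_0/w_{\alpha_0}$, then
$f(t,v)\le C/w_\alpha(v)$ for some $\alpha\in(0,\alpha_0)$ and some $C$ independent of $t$.
\end{corollary}

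\section{Previous results on $L^\infty$ bounds}\label{sec:prev}

\subsection{Towards $L^\infty$ bounds: polar coordinates}
We need only two facts about the geometry of collisions, and both are known. The first
is the change of variables behind the cancellation lemma of \cite{ADVW}. The second is
the symmetry of the Carleman kernel used in \cite{Si}. At a fixed angle, both follow
from polar coordinates.

\begin{lemma}\label{lem:polar}
Let $0<\theta\le\pi/2$. Then $|v'-v|=|u|\sin\frac\theta2$ and
$|v'_*-v|=|u|\cos\frac\theta2$. Moreover:
\begin{enumerate}
\item[(a)] for $g\ge0$ and $k\ge0$,
\[
\I\big[|u|^kg(v')\big]=\frac{L_kg(v)}{(\sin\frac\theta2)^{d+k}},\qquad
\I\big[|u|^kg(v'_*)\big]=\frac{L_kg(v)}{(\cos\frac\theta2)^{d+k}};
\]
\item[(b)] for $G\ge0$, the integral $\I[G(|u|,v',v'_*)]$ is unchanged when $v'$ is
replaced by $2v-v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $r=|u|$ we have
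\[
v'-v=\tfrac r2(\sigma-\hat u)=r\sin\tfrac\theta2\;e,\qquad
v'_*-v=-\tfrac r2(\sigma+\hat u)=r\cos\tfrac\theta2\;e_*,
\]
where $(e,e_*)$ is an orthonormal pair. The map $(\hat u,\sigma)\mapsto(e,e_*)$ commutes
with the orthogonal group $O(d)$. Writing $dv_*=r^{d-1}dr\,d\hat u$, we therefore get
\[
\I[G(|u|,v',v'_*)]=\int_0^\infty\!\!\int
G\big(r,\;v+r\sin\tfrac\theta2\,e,\;v+r\cos\tfrac\theta2\,e_*\big)\,
d\mu(e,e_*)\,r^{d-1}dr,
\]
where $\mu$ is an $O(d)$-invariant measure of mass $|\Sp^{d-1}|$ on orthonormal pairs.
Both marginals of $\mu$ are invariant, so both equal surface measure, and (a) follows by
rescaling $r$. Since $O(d)$ acts transitively on orthonormal pairs, there is only one
such measure $\mu$. It is therefore preserved by $(e,e_*)\mapsto(-e,e_*)$, which is (b).
\end{proof}

\subsection{Bounds with cutoff}
The argument closest to ours is that of \cite{AGT}, for integrable $b$. Grazing angles
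are discarded there because they carry little of the mass of $b$. At the other angles the
gain term is bounded by the $L^2\times L^2\to L^\infty$ inequality of Alonso, Carneiro and
Gamba \cite{ACG}, and a separate theorem propagates weighted $L^2$ norms. Our
Section~\ref{ss:large} is a fixed-angle form of that inequality, localized to the tail
of $f$. In place of $L^2$ propagation we use the entropy, which in \cite{AGT} enters the
gain estimate for Maxwell molecules.

\subsection{Bounds without cutoff}
Desvillettes and Mouhot \cite{DM} propagate polynomially weighted $L^q$ norms for finite
$q$. The idea of treating the singular part of the kernel as an error, absorbed by the
loss term of the integrable part, appears in their work.

The use of the equation at a maximum point comes from \cite{Si}. The proofs in \cite{Si}
and \cite{GPT} rest on a two-sided estimate for the Carleman kernel, the construction of
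a cone on which that kernel is nondegenerate, and a nonlinear lower bound for an integral
over the cone. In \cite{GPT} one must also estimate a commutator with the weight and
bound the weighted mass of the cone. None of these steps is needed below.

Alonso \cite{Al} obtains exponentially weighted $L^\infty$ bounds for $\nu\in(0,2)$ by a
different route, through coercivity estimates and De Giorgi iteration. For the
inhomogeneous equation, polynomial decay is proved by barrier arguments in \cite{IMS,CS}.
The barrier argument of Golding, Henderson and Silvestre \cite{GHS} handles cutoff and
non-cutoff kernels together, as ours does, and gives a Gr\"onwall-type bound for
polynomial weights. Touching by paraboloids is a standard device in the theory of
elliptic equations.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By (P3), $f_0w_{\alpha_0/2}\le C\jb v^{-d-1}$ is integrable, so (iii) provides
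$\alpha_1<\alpha_0/2$ and $C_1$. By (P3) and (P1), $\jb v^3\le Cw_{\alpha_1}$, so
Lemma~\ref{lem:mom} applies. From now on, $c$ and $C$ denote positive constants that
depend only on the quantities listed in the theorem. In particular, they do not depend
on $T$, $v_0$ or the bound in (ii).

\begin{proposition}\label{prop}
Given $T>0$ and $v_0\in\R^d$, set
\[
M=\sup_{[0,T]\times\R^d}f,\qquad
\Omega=\big\{y:\jb y\ge\tfrac12\jb{v_0}\big\},\qquad
N=\sup_{0\le t\le T}\int_\Omega f(t,y)^2\,dy .
\]
Then, with $\kappa=\frac{2-\lambda}{2(d+2-\lambda)}$,
\begin{equation}\label{eq:key}
f(t_0,v_0)\le\sup_\Omega f_0+CM\Big(\frac NM\Big)^{\kappa}
\qquad\text{for all }t_0\in[0,T].
\end{equation}
\end{proposition}

We prove the proposition in Sections~\ref{ss:max}--\ref{ss:sum} and deduce the theorem
in Section~\ref{ss:concl}.

\subsection{Setting up the maximum principle}\label{ss:max}
Note that $0<M<\infty$. Let $\rho=\jb{v_0}/4$ and consider the continuous function
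\[
F(t,v)=f(t,v)-M\,\frac{|v-v_0|^2}{\rho^2}\qquad\text{on }[0,T]\times\R^d .
\]
It is negative for $|v-v_0|>\rho$, while $F(t_0,v_0)=f(t_0,v_0)\ge0$. So it attains its
maximum at some $(t,v)$ with $|v-v_0|\le\rho$, and there
\begin{equation}\label{eq:contact}
f(t_0,v_0)\le f(t,v),\qquad \tfrac34\jb{v_0}\le\jb v\le\tfrac54\jb{v_0}.
\end{equation}
If $t=0$, then \eqref{eq:key} holds because $v\in\Omega$. Assume that $t>0$. The equation
holds pointwise (Appendix~\ref{app}), so maximality in time gives
\begin{equation}\label{eq:sign}
Q(f,f)(t,v)=\partial_tf(t,v)\ge0 .
\end{equation}
We now work at this time $t$ and omit it from the notation. Adding the two inequalities
$F(v\pm h)\le F(v)$ gives
\begin{equation}\label{eq:second}
D(h):=\frac{f(v+h)+f(v-h)}2-f(v)\le M\,\frac{|h|^2}{\rho^2}
\qquad\text{for all }h\in\R^d .
\end{equation}
We next bound $Q_\theta(v)$ in two ways. Both bounds hold for all $\theta\in(0,\pi/2]$.

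\subsection{Estimating small angles}
Write $f'f'_*-ff_*=(f'-f)f'_*+f(f'_*-f_*)$. Applying Lemma~\ref{lem:polar}(b) to the first
term and Lemma~\ref{lem:polar}(a) to the second, we obtain
\begin{equation}\label{eq:identity}
Q_\theta(v)=\I\big[|u|^\gamma D(v'-v)\,f'_*\big]
+\Big((\cos\tfrac\theta2)^{-d-\gamma}-1\Big)f(v)\,L_\gamma f(v).
\end{equation}
By \eqref{eq:second} and Lemma~\ref{lem:polar}, the first term on the right is at most
\[
\frac{M\sin^2\frac\theta2}{\rho^2}\,\I\big[|u|^{\gamma+2}f'_*\big]
\le\frac{CM\theta^2}{\rho^2}\,L_{\gamma+2}f(v).
\]
The second is at most $CM\theta^2L_\gamma f(v)$. Since $\jb v\le5\rho$,
Lemma~\ref{lem:mom} yields
\begin{equation}\label{eq:small}
Q_\theta(v)\le CM\theta^2\jb v^\gamma .
\end{equation}

\subsection{Estimating large angles}\label{ss:large}
By conservation of energy in a collision and \eqref{eq:contact},
\[
\jb{v'}^2+\jb{v'_*}^2\ge\jb v^2\ge\tfrac12\jb{v_0}^2 .
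\]
Hence at least one of $v'$ and $v'_*$ lies in $\Omega$. With $g=f\mathbf 1_\Omega$, this
gives $f'f'_*\le g'f'_*+f'g'_*$. By the Cauchy--Schwarz inequality and
Lemma~\ref{lem:polar}(a),
\begin{align*}
\I\big[|u|^\gamma f'f'_*\big]
&\le\I\big[(g')^2\big]^{1/2}\,\I\big[|u|^{2\gamma}(f'_*)^2\big]^{1/2}
+\I\big[(g'_*)^2\big]^{1/2}\,\I\big[|u|^{2\gamma}(f')^2\big]^{1/2}\\
&\le C\theta^{-d}\,\|g\|_{L^2}\,\big(L_{2\gamma}(f^2)(v)\big)^{1/2},
\end{align*}
where we used $d/2+\gamma\le d$. Now $\|g\|_{L^2}^2\le N$ and
$L_{2\gamma}(f^2)\le ML_{2\gamma}f\le CM\jb v^{2\gamma}$. The loss term equals
$f(v)L_\gamma f(v)$, which is at least $cf(v)\jb v^\gamma$. With $\eta=(N/M)^{1/2}$ we
conclude that
\begin{equation}\label{eq:large}
Q_\theta(v)\le\big(CM\eta\,\theta^{-d}-cf(v)\big)\jb v^\gamma .
\end{equation}

\subsection{Splitting the collision operator}\label{ss:sum}
By \eqref{eq:kernel} we can fix $\eps_0\in(0,\pi/2)$ with $\int_{\eps_0}^{\pi/2}\beta>0$.
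Let $0<\eps\le\eps_0$. In \eqref{eq:Qtheta}, use \eqref{eq:small} for $\theta<\eps$ and
\eqref{eq:large} for $\theta\ge\eps$. Since $\int_0^\eps\theta^2\beta\le C\eps^{2-\lambda}$,
inequality \eqref{eq:sign} gives
\[
0\le CM\eps^{2-\lambda}
+\big(CM\eta\,\eps^{-d}-cf(v)\big)\int_\eps^{\pi/2}\beta(\theta)\,d\theta .
\]
The last integral is finite and at least $\int_{\eps_0}^{\pi/2}\beta$. Dividing by it, we get
\[
f(v)\le CM\big(\eps^{2-\lambda}+\eta\,\eps^{-d}\big).
\]
After enlarging $C$, this also holds for $\eps>\eps_0$, because $f\le M$. Take
$\eps=\eta^{1/(d+2-\lambda)}$, or let $\eps\to0$ if $\eta=0$. Then
$f(v)\le CM(N/M)^\kappa$, and \eqref{eq:contact} proves Proposition~\ref{prop}. \qed

\subsection{Conclusion}\label{ss:concl}

\emph{Step 1: a uniform bound.} The function $x/\log(e+x)$ is increasing on $[0,\infty)$.
Hence $f^2\le Mf\log(e+f)/\log(e+M)$, and \eqref{eq:H} gives $N/M\le H/\log(e+M)$. Taking
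the supremum of \eqref{eq:key} over $(t_0,v_0)$, we find
\[
M\le\|f_0\|_{L^\infty}+CM\Big(\frac H{\log(e+M)}\Big)^\kappa .
\]
If the last term is at most $M/2$, then $M\le2\|f_0\|_{L^\infty}$. Otherwise
$\log(e+M)\le(2C)^{1/\kappa}H$. In both cases $M$ is bounded independently of $T$.

\emph{Step 2: decay.} Property (P2) with $\alpha'=\alpha$, together with
$w_\alpha\ge w_\alpha(0)>0$, gives $w_\alpha(2y)\le Cw_{(1+c_2)\alpha}(y)$. Applying this
twice, we get
\[
w_a(4y)\le Cw_{\alpha_1}(y),\qquad a=\frac{\alpha_1}{(1+c_2)^2}.
\]
For $y\in\Omega$ we have $|v_0|\le2\jb y\le4\max\{1,|y|\}$. So either $|v_0|\le|4y|$ or
$|v_0|\le4$, and in both cases (P1) gives
\[
w_a(v_0)\le Cw_{\alpha_1}(y)\le Cw_{\alpha_0}(y).
\]
The bound on $f_0$ and assumption (iii) therefore imply
\[
\sup_\Omega f_0\le\frac C{w_a(v_0)},\qquad
\frac NM\le\sup_{t\ge0}\int_\Omega f(t,y)\,dy\le\frac C{w_a(v_0)} .
\]
Insert these in \eqref{eq:key} and use Step 1. Since $\kappa<1$ and $w_a\ge w_a(0)$,
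\[
f(t_0,v_0)\le Cw_a(v_0)^{-\kappa}\le\frac C{w_{\alpha_2}(v_0)},
\qquad \alpha_2=\frac{\kappa a}2,
\]
where the last inequality is (P3) with $\delta=\kappa$ and $k=0$. As $T$, $t_0$ and $v_0$
are arbitrary, $\|f(t)w_{\alpha_2}\|_{L^\infty}\le C$ for all $t\ge0$. Finally,
conservation of mass and (iii) give
\[
0<w_{\alpha_1}(0)\|f_0\|_{L^1}\le\|f(t)w_{\alpha_1}\|_{L^1}\le C_1,
\]
and both inequalities in \eqref{eq:main} follow. \qed

\section{Examples of weight functions and the proof of Corollary \ref{cor}}\label{sec:ex}

\textbf{Example 1.} The weight $w_\alpha=e^{\alpha\jb v^p}$ clearly satisfies (P1). It
satisfies (P2) with $c_2=2^p$, because $\jb{2v}\le2\jb v$. It satisfies (P3) because
$w_\alpha^\delta/w_{\alpha'}=e^{(\delta\alpha-\alpha')\jb v^p}$ grows faster than any power
of $\jb v$.

\textbf{Example 2.} The weight $w_\alpha=\mathcal E_{2/p}(\alpha^{2/p}\jb v^2)$ satisfies
(P1), since the series has positive coefficients. The classical asymptotic formula
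$\mathcal E_a(x)\sim a^{-1}e^{x^{1/a}}$ as $x\to+\infty$ \cite{EMOT} shows that $w_\alpha$
lies between two constant multiples of $e^{\alpha\jb v^p}$. Hence (P2) and (P3) follow from
Example 1.

\begin{proof}[Proof of Corollary \ref{cor}]
Both families satisfy (P1)--(P3), and Theorem~\ref{thm:L1} gives (iii) for both. The
kernel satisfies \eqref{eq:kernel}, so Theorem~\ref{thm:main} applies.
\end{proof}

\appendix
\section{The equation holds pointwise}\label{app}

Let $(t,v)$ range over a compact subset of $(0,\infty)\times\R^d$. By (i) and continuity,
the functions $f(t)$ are bounded in $\mathcal S(\R^d)$. For fixed $\theta$, the function
$Q_\theta$ is continuous in $(t,v)$ by dominated convergence, because
$|v'_*-v|\ge|u|/\sqrt2$. Identity \eqref{eq:identity} uses only Lemma~\ref{lem:polar}, so it
holds at every point. Together with the Taylor bound $|D(h)|\le C|h|^2$, it gives
$|Q_\theta|\le C\theta^2$, where $C$ now depends on $f$ and on the compact set.

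By \eqref{eq:kernel}, the integral \eqref{eq:Qtheta} therefore converges absolutely and
locally uniformly, and $Q(f,f)$ is continuous for $t>0$. It agrees with the distribution
in the weak formulation, since both are the limit of the operators truncated to
$\theta>\eps$. Thus the continuous function $f$ has a continuous distributional time
derivative, and $\partial_tf=Q(f,f)$ at every point with $t>0$.

\end{document}
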